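\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\title{{\bf STRAIGHT TEST STRINGS PASSING\\ A KERR-NEWMAN BLACK HOLE:\\
THIRD-ORDER SCATTERING,\\ AND CAPTURE AT ANY CHARGE}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An infinite straight test string passes a black hole of mass $M$, charge $Q$,
and arbitrarily oriented spin $M{\bf a}$, with speed $v$ and impact parameter
$b$. Its final displacement, previously known at all speeds only to first
order in $M$, is found in closed form through third order, exactly in $v$.
Page's capture law, $b_{\rm crit}\approx\sqrt{\pi(M^2-Q^2)/(2v)}$, stated for
$v\ll1-Q^2/M^2$, is shown to hold in the larger range
$v^{3/2}\ll1-Q^2/M^2$ and to fail in the opposite limit. There the critical
impact parameter falls with decreasing speed, lying between $1/2$ and $2$
times $M(\pi v/4)^{1/4}$. At fixed $|Q|/M<1$, the spin dependence of
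$b_{\rm crit}$ is given explicitly through order $v$.
\end{abstract}

\section{Introduction}

A long cosmic string that meets a black hole is either caught by it or leaves
with its original velocity in a displaced plane. Both outcomes have been
studied numerically \cite{LM,DFnum,SFD,SF}, but only the leading terms have
been obtained analytically. With $G=c=4\pi\epsilon_0=1$,
$\gamma=1/\sqrt{1-v^2}$, and
\[
D\equiv M^2-Q^2,
\]
Page \cite{Page} found the critical impact parameter for $v\ll D/M^2$, and
the final height of a scattered string above the hole for $b\gg M$, to be
\begin{equation}
b_{\rm crit}=\sqrt{\frac{\pi D}{2v}}+O(M),\qquad
z_f\approx\sqrt{b^2-\frac{\pi D}{2v}}-2\pi M\gamma v. \label{old}
\end{equation}
De Villiers and Frolov \cite{DF} independently derived the large-$b$ form of
$z_f$. Both papers obtain the term quadratic in $M$ only for slow strings.
Snajdr, Frolov, and De Villiers \cite{SFD} showed that the linearized
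Lense-Thirring field gives no displacement. They treated the remaining effect
of the spin by an estimate and by numerical fits, and Snajdr and Frolov
\cite{SF} fitted its effect on capture. Page \cite{Page99} later included
finite string tension, leaving aside nearly extremal charges. I know of no
further analytic progress on Eq.~(\ref{old}).

In this paper I shall improve both formulas. Let the string initially lie
along the $x$-direction at $z=b$ and move in the $+y$-direction, so that
$a_x<0$ for a prograde passage. I find that at any speed
\begin{align}
z_f={}&b-2\pi M\gamma v-\frac{\pi\gamma N}{4vb}
-\frac{\pi\gamma a_x}{2b^2}\left[2M^2(1+4v^2)-Q^2\right]\nonumber\\
&-\frac{\pi M}{2b^2}\left[\gamma v(4M^2+5D)+\gamma^2N\arccos v
+16M^2\gamma^3v^3\ln v\right]+O(b^{-3}), \label{main}
\end{align}
where
\begin{equation}
N\equiv M^2(1+14v^2)-Q^2(1+2v^2).
\end{equation}
For capture, I derive a low-velocity equation of motion that covers the whole
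Kerr-Newman family. It shows how far the first of Eqs.~(\ref{old}) holds,
what replaces it near $|Q|=M$, and how the spin enters. Sections 2--6 treat
capture, and Sections 7 and 8 derive Eq.~(\ref{main}).

\section{Two power laws for the critical impact parameter}

The scales can be estimated before doing the calculation. A localized force
$F$ changes the velocity of a string of unit tension by $F/2$
\cite{Page99}, so capture requires $F\sim v$. The static attraction at
distance $r$ is of order $D/r^2$. It suffices when $r$ is of order
\begin{equation}
L\equiv\sqrt{\frac{\pi D}{8v}},
\end{equation}
which is Page's mechanism.

For $|Q|=M$ this force is absent. A static string then stays straight, in
isotropic coordinates, even deep in the throat at $r\ll M$. However, its
inertia per unit length there is multiplied by $(M/r)^4$. The part nearest
the hole acts as a particle of mass $\sim M^4/r^3$, and when it moves it
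feels a force $\sim M^4v^2/r^4$. This suffices for capture when $r$ is of
order
\begin{equation}
\ell\equiv M\left(\frac{\pi v}{4}\right)^{1/4}.
\end{equation}
One therefore expects the larger of $L$ and $\ell$ to set $b_{\rm crit}$. The
two are comparable when $D/M^2\sim v^{3/2}$.

\section{Outline of the method and approximations}

The string obeys the Nambu-Goto equations and has no back reaction. Its
tension then drops out, and I set it to one. The black hole satisfies
$a^2\le D$.

For capture I use Page's matching of a nearly straight inner piece of string
to outgoing waves, but I do not expand in $M/r$. As in \cite{Page}, a string
counts as captured when the resulting equation carries it to $r=0$, and the
last part of the plunge is not followed. By $b_{\rm crit}$ I mean the upper
edge of the set of captured impact parameters.

For scattering I expand in $1/b$ at fixed $v$. Far from the hole, $z$ obeys
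the wave equation on the worldsheet, whose retarded Green function is
\begin{equation}
G=\tfrac12\,\Theta(t-|\sigma|).
\end{equation}
The displacement is therefore half the total $z$-momentum $P$ given to the
string \cite{DF,Page99},
\begin{equation}
z_f-b=P/2. \label{half}
\end{equation}
I compute $P$ by iteration about the undeflected worldsheet, as is done for
worldlines in post-Minkowskian particle scattering \cite{PM}.

Like those in \cite{Page,DF}, these are asymptotic expansions. The orders of
the omitted terms are found by power counting, and I do not prove error
bounds for the full partial differential equation.

\section{Derivation of the equation of motion of a slow string}

Let $(R+M,\vartheta,\varphi)$ be Boyer-Lindquist coordinates. The Kerr-Newman
metric is $ds^2=-f(dt+\omega)^2+f^{-1}h$, with
\begin{gather}
f=\frac{R^2-D+a^2\cos^2\vartheta}{(R+M)^2+a^2\cos^2\vartheta},\qquad
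\omega=\frac{a\sin^2\vartheta\,(2MR+2M^2-Q^2)}{R^2-D+a^2\cos^2\vartheta}
\,d\varphi,\\
h=d{\bf X}^2-D\left[d\vartheta^2+\sin^2\vartheta\,d\varphi^2
+\frac{a^2\sin^2\vartheta\,dR^2}{(R^2+a^2)(R^2+a^2-D)}\right]. \label{h}
\end{gather}
Here ${\bf X}=(x,y,z)$ are the Cartesian coordinates for which
$(R,\vartheta,\varphi)$ are oblate spheroidal coordinates about ${\bf a}$,
and I write $\rho=|{\bf X}|$. Static strings are geodesics of $h$
\cite{FSZH}. For a moving string ${\bf X}(t,\sigma)$, the determinant of the
induced metric gives
\begin{equation}
{\cal L}=-\left[\,|(1+\omega\!\cdot\!\dot{\bf X}){\bf X}'
-(\omega\!\cdot\!{\bf X}')\dot{\bf X}|^2
-f^{-2}|\dot{\bf X}\wedge{\bf X}'|^2\right]^{1/2}, \label{NG}
\end{equation}
with norms taken in $h$.

Set $\sigma=x$ and ${\bf X}=(x,{\bf w})$, with
${\bf w}=(y,z)=r(\cos\theta,\sin\theta)$. Let $r$ be at least of the order of
the larger of $L$ and $\ell$, and let $\dot{\bf w}$ and ${\bf w}'$ be $O(v)$.
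Then $\delta h\equiv h-d{\bf X}^2$, $a^2/r^2$, $\omega\cdot\dot{\bf w}$, and
$f^{-2}|\dot{\bf w}|^2$ are all at most $O(v)$, however small $r/M$ may be.
Thus
\begin{equation}
{\cal L}\approx-1+\tfrac12\left(|\dot{\bf w}|^2-|{\bf w}'|^2\right)
-\tfrac12\delta h_{xx}-\omega\cdot\dot{\bf w}
+\tfrac12(f^{-2}-1)|\dot{\bf w}|^2. \label{Lslow}
\end{equation}
The omitted interactions are $O(v^2)$. Those linear in ${\bf w}'$ alter the
slope near the hole by $O(v)$, but at that order their force is a total
$x$-derivative.

Let ${\cal F}(t,x)$ be the force density from the last three terms. The
retarded solution has
\[
\dot{\bf w}(t,0)=v{\bf e}_y+\tfrac12\int{\cal F}(t-|x|,x)\,dx .
\]
The force acts mainly at $|x|$ of order $r$. Over this region ${\bf w}$
varies by $O(vr)$, which confirms that the slopes are $O(v)$. The signal
crossing time, of order $r+M^2/r$, is much less than the passage time $r/v$,
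so internal oscillations are not excited. One may therefore integrate
${\cal F}$ along a straight line at a fixed time. This gives, for
${\bf w}(t)\equiv{\bf w}(t,0)$,
\begin{equation}
2(\dot{\bf w}-v{\bf e}_y)+\frac{d}{dt}(m\dot{\bf w})
-\tfrac12|\dot{\bf w}|^2\nabla m=-\nabla V+B\,(-\dot z,\dot y), \label{eom}
\end{equation}
where
\[
m=\int(f^{-2}-1)\,dx,\qquad V=\tfrac12\int\delta h_{xx}\,dx,\qquad
B={\rm curl}\int(\omega_y,\omega_z)\,dx .
\]

Since $f^{-2}=(1+M/\rho)^4[1+O(v)]$, the effective mass is
\begin{equation}
m\approx\frac{\pi M^4}{2r^3}+\frac{8M^3}{r^2}+\frac{6\pi M^2}{r}
+O(M\ln v). \label{m}
\end{equation}
The logarithm comes from the $4M/\rho$ tail, which retardation cuts off at
$|x|\sim r/v$. I shall need only its order of magnitude.

To the same accuracy,
$\omega=[2M\rho^{-3}+(2M^2-Q^2)\rho^{-4}]\,({\bf a}\times{\bf X})\cdot d{\bf X}$.
The integral of its transverse part along the string is
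$a_x[4M+\pi(2M^2-Q^2)/(2r)]\,d\theta$. The Lense-Thirring term
$4Ma_x\,d\theta$ has no curl, and so
\begin{equation}
B\approx-\frac{\pi(2M^2-Q^2)a_x}{2r^3}. \label{B}
\end{equation}

For $V$, put $x=r\tan\chi$ and $a_r=a_y\cos\theta+a_z\sin\theta$. The
spheroidal angle differs from the spherical polar angle by
$-(a^2/2\rho^2)\sin\vartheta\cos\vartheta$. Along the great circle traced by
the string, this is a shift
\[
\delta\chi=\frac{\cos^2\chi}{4r^2}\,\partial_\chi(a_x\sin\chi+a_r\cos\chi)^2 .
\]
The angular terms in the bracket of Eq.~(\ref{h}) then integrate to
\[
\frac{\pi}{2r}+\frac4r\int\sin\chi\cos\chi\,\delta\chi\,d\chi
=\frac{\pi}{2r}+\frac{\pi(a_x^2-a_r^2)}{8r^3},
\]
and the radial term integrates to $\pi(2a^2-a_x^2-a_r^2)/(16r^3)$. Hence, to
first order in $D$ and second order in $a$,
\begin{equation}
V\approx-\frac{\pi D}{4r}-\frac{\pi D\,W}{32r^3},\qquad
W(\theta)\equiv2a^2+a_x^2-3a_r^2. \label{V}
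\end{equation}

\section{Solution and first-order corrections for $L\gg\ell$}

At $r\sim L$, the inertial terms of Eq.~(\ref{eom}) have relative size
$vm(L)/L$, which vanishes as $v\to0$ and $\ell/L\to0$. The $W$ term has
relative size $O(v)$. The $B$ term has relative size of order $M^2a/L^3$,
which is $O(\ell^2/L^2)$ because $a^2\le D$. Dropping these terms leaves
Page's flow for ${\bf u}=d{\bf w}/ds$, where $s=vt$:
\begin{equation}
{\bf u}={\bf e}_y-L^2{\bf w}/r^3 .
\end{equation}
It conserves $\Psi=z^2/2+L^2\cos\theta$, whose initial value is $b^2/2-L^2$.
The critical trajectory ends at the saddle $(L,0)$, where $\Psi=L^2$, and so
$b_{\rm crit}=2L$.

Inertia does become important at $r\ll L$, but it cannot undo a capture.
Equation (\ref{eom}) makes $\frac12m|\dot{\bf w}|^2+V-2vy$ decrease at the
rate $2|\dot{\bf w}|^2$, and on a trajectory that has fallen in, this
quantity is already below its value at the saddle. Thus
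$b_{\rm crit}\approx2L$ for a slow string and any spin, provided only that
$v^{3/2}\ll D/M^2$.

Now add a small velocity field $\delta{\bf u}$. Since
$\nabla\Psi=z(-u_z,u_y)$, we have $d\Psi/ds=z\,{\bf u}\times\delta{\bf u}$.
The gradient vanishes at the saddle, so the displacement of the saddle does
not matter at first order. Therefore
\begin{equation}
\delta b_{\rm crit}=-\frac1{2L}\int z\,{\bf u}\times\delta{\bf u}\,ds ,
\label{shift}
\end{equation}
which is Melnikov's integral \cite{Mel} along the unperturbed critical
trajectory. On that trajectory, with $\eta=\cos(\theta/2)$ running from 0
to 1,
\[
r=\frac L\eta,\quad z=2L\sqrt{1-\eta^2},\quad
ds=\frac{L\,d\eta}{\eta^2(1-\eta^2)},\quad
|{\bf u}|^2=(1-\eta^2)(1+3\eta^2).
\]

The $B$ term has ${\bf u}\times\delta{\bf u}=B|{\bf u}|^2/2$ and contributes
\[
\frac{\pi(2M^2-Q^2)a_x}{4L^2}\int_0^1\eta\sqrt{1-\eta^2}\,(1+3\eta^2)\,d\eta
=\frac{11\pi(2M^2-Q^2)a_x}{60L^2}.
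\]
The $W$ term has $\delta{\bf u}=\nabla(L^2W/8r^3)$. Using
$d\ln r/d\theta=\frac12\tan(\theta/2)$ and integrating once by parts, one
finds that it contributes
\[
\frac1{16L}\int_0^\pi W\left(\tfrac32+\cos\theta\right)\sin\theta\,d\theta .
\]
At fixed $|Q|/M<1$, these two perturbations have relative orders $v^{3/2}$
and $v$. Every other spin-dependent term is a product of a spin effect of
relative order at most $v$ with a further correction of relative order $v$.
It follows that
\begin{align}
b_{\rm crit}({\bf a})-b_{\rm crit}(0)={}&
\frac{3}{16}\sqrt{\frac{8v}{\pi D}}
\left(3a_x^2+a_y^2-\frac\pi4a_ya_z\right)\nonumber\\
&+\frac{22}{15}\,\frac{2M^2-Q^2}{M^2-Q^2}\,a_xv+O(Mv^{3/2}). \label{spin}
\end{align}
The spin thus has no effect at order $M$, and its leading effect is the same
for prograde and retrograde passage. For a Kerr hole aligned with the string,
the retrograde value exceeds the prograde one by $(88/15)av$. This has the
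sign found numerically in \cite{SF}.

The approach to extremality shows up through the first term of
Eq.~(\ref{m}). On the critical trajectory
${\bf u}\times d{\bf u}/ds=-3\eta^2(1-\eta^2)\sin\theta/r$, so this term
gives
\[
{\bf u}\times\delta{\bf u}=-\tfrac32\,\ell^4r^{-4}(1-\eta^4)\sin\theta .
\]
Equation (\ref{shift}) then yields $\delta b_{\rm crit}=3\ell^4/(8L^3)$. For
$a=0$ and $v^{3/2}\ll D/M^2\ll v$ this is the leading correction, and
\begin{equation}
b_{\rm crit}\approx\sqrt{\frac{\pi D}{2v}}
\left(1+\frac{3M^4v^3}{\pi D^2}\right).
\end{equation}

\section{Capture by extremal and nearly extremal holes}

When $L$ is not large compared with $\ell$, the encounter takes place at
$r\sim\ell\ll M$. Measure lengths and $s=vt$ in units of $\ell$, write
$w=y+iz$, and let a prime in this section denote $d/ds$. Up to relative
corrections $O(v^{1/4})$, Eq.~(\ref{eom}) becomes
\begin{equation}
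w''-\frac32\frac{w'^2}{w}+i\alpha w'+\lambda^2w=r^3(1-w'), \label{univ}
\end{equation}
with $w'\to1$ and $z\to b$ in the past. The only parameters are
\begin{equation}
\lambda^2=\frac{L^2}{\ell^2}=\frac{\sqrt\pi\,D}{4M^2v^{3/2}},\qquad
\alpha=\frac{a_x\ell}{M^2v},\qquad\alpha^2\le2\lambda^2 .
\end{equation}
Spin can therefore enter at leading order in this regime. The kinetic term is
that of the conical geometry known from the slow motion of extremal black
holes \cite{FE}, and the right side is the drag of the distant string.

As a check, note that the left side is proportional to a linear expression in
$w^{-1/2}$. As $r\to0$ one gets $w\propto e^{(i\Omega-\kappa)t}$, with
$\Omega=a_x/M^2$ and $\kappa=\sqrt{D-a_x^2}/M^2$. For an aligned spin, these
are the angular velocity and surface gravity of the nearly extremal horizon.

Now take $\lambda=\alpha=0$. I shall prove that the solution of
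Eq.~(\ref{univ}) is captured if $|b|\le1/2$ and escapes if $|b|\ge2$. By
symmetry, let $b\ge0$. Define
\[
U=|w'|,\qquad E=\frac{U^2}{2r^3}-y,\qquad q=-\frac{r'}{r^2},\qquad
j=\frac{\theta'}{r},
\]
so that $U^2=r^4(q^2+j^2)$. The equation of motion gives
\begin{equation}
E'=-U^2,\qquad q'+r^3q=E,\qquad j'+r^3j=-z. \label{Eqj}
\end{equation}
In particular $(q-r^2/2)'=E$, and $E$ decreases strictly from $+\infty$. If
$E$ has a positive limit, then $q=(1/r)'\to\infty$, and the string is
captured. If $E$ reaches zero at a finite time, then $q-r^2/2\to-\infty$.
For any radius, one then eventually has $q<-1$ whenever the string is inside
that radius, so the string escapes.

For any quantity $Y$, write
\[
\langle Y\rangle(s)=\int_{-\infty}^sY(s_1)
\exp\left(-\int_{s_1}^sr^3\,ds_2\right)ds_1,
\]
so that $\langle r^3\rangle=1$. The incoming conditions give
\begin{equation}
q=\langle E\rangle,\quad j=-\langle z\rangle,\quad
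w'-1=\tfrac32\langle w'^2/w\rangle,\quad
z'=-\tfrac32r^3\langle U^2z/r^5\rangle. \label{avg}
\end{equation}
While $E>0$, therefore, $r$ decreases. During this time
$U'=r^3(y'/U-U)+\frac32Ur'/r<r^3(1-U)$, so $U<1$. The third of
Eqs.~(\ref{avg}) then gives $|w'-1|\le3/(2r^4)$.

First let $b\ge2$, and suppose that $E$ stays positive. As long as
$z\ge3/2$, we have
\[
|w'-1|\le\frac8{27},\qquad y<\frac1{2r^3}\le\frac4{27},\qquad
\left|\frac{dz}{dy}\right|<\frac{1.6}{(y^2+9/4)^2}.
\]
The total decrease of $z$ is then less than $1.6\,(2\pi/27+64/2187)<0.42$, so
$z$ never falls to $3/2$. But then $y'\ge19/27$ forever, which contradicts
$y<4/27$. Hence $E$ reaches zero and the string escapes.

Next let $b\le1/2$, and consider the period in which $E>0$. By
Eqs.~(\ref{avg}), both $z$ and $\theta$ decrease while $z>0$. The angle
cannot reach $\pi/2$ at $r>1/2$, since there $z$ would exceed $b$. Thus $y<0$
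for $r>1/2$, and $|z|\le1/2$ throughout. It follows that
$|j|\le\frac12\langle1\rangle$, whereas $q\ge E\langle1\rangle$. Hence
\[
\frac{dE}{dr}=U\sqrt{1+j^2/q^2}\le U\,\frac{\Gamma}{E},\qquad
\Gamma\equiv\sqrt{E^2+1/4},
\]
that is, $d\Gamma/dr\le U<1$. Since $\Gamma-r\to0$ in the past, $\Gamma>r$.

If $E$ fell to zero, in finite or infinite time, then $\Gamma$ would fall from
$3/4$ to $1/2$ within $r<3/4$. During this fall $E<0.56$, so $U^2=2r^3(E+y)$
would be less than $2.12\,r^3$ for $r\le1/2$ and less than $1.12\,r^3$ for
$r>1/2$. That would require
\[
\frac14\le\int_0^{1/2}\sqrt{2.12\,r^3}\,dr
+\int_{1/2}^{3/4}\sqrt{1.12\,r^3}\,dr<0.235,
\]
which is false. So $E$ has a positive limit, and the string is captured.

Both arguments end in strict inequalities, so their conclusions persist under
small changes of the equation at finite $r$. At small $r$, the linear
equation for $w^{-1/2}$ shows that nonzero $\lambda$ and $\alpha$ do not stop
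the infall. Restoring units, one obtains for slow strings
\begin{equation}
\frac M2\left(\frac{\pi v}4\right)^{1/4}\le b_{\rm crit}\le
2M\left(\frac{\pi v}4\right)^{1/4}\qquad
\left(1-\frac{Q^2}{M^2}\ll v^{3/2}\right). \label{ext}
\end{equation}
This is much larger than $2L$, so the exponent $3/2$ in the range found in
Section~5 cannot be increased. I have not determined the precise coefficient
in Eq.~(\ref{ext}), nor shown that the captured values of $b$ form a single
interval. Those questions, and the crossover at finite $\lambda$, are now
reduced to Eq.~(\ref{univ}).

\section{Formulas for arbitrary velocity}

Now let $v$ be arbitrary and $b$ be large, and first take $a=0$. In isotropic
coordinates,
\[
ds^2=-\frac{C}{H^2}dt^2+H^2d{\bf X}^2,\qquad
H=1+\frac M\rho+\frac D{4\rho^2},\qquad C=\left(1-\frac D{4\rho^2}\right)^2.
\]
Use $t$ as the worldsheet time and impose $\dot{\bf X}\cdot{\bf X}'=0$. No
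energy then flows along the string, so $\sigma$ may be chosen to measure the
conserved energy. With $A=H^4/C$, this choice is
$A|\dot{\bf X}|^2+C|{\bf X}'|^2=1$, and the Nambu-Goto equations become the
Euler-Lagrange equations of
\begin{equation}
{\cal L}=\tfrac12\left(A|\dot{\bf X}|^2-C|{\bf X}'|^2\right). \label{Lquad}
\end{equation}
Through third order,
\[
A=1+\frac{4M}\rho+\frac{12M^2+3D}{2\rho^2}+\frac{4M^3+5MD}{\rho^3},\qquad
C=1-\frac D{2\rho^2}.
\]

Put ${\bf X}=(\sigma/\gamma,vt,b)+\xi$, and expand the interaction part of
the action as $I=I_0+S\cdot\xi+\frac12\xi\cdot T\xi+\dots$. The dot includes
the integral over $dt\,d\sigma=(\gamma/v)\,dx\,dy$. The equation of motion is
$\xi=G(S+T\xi+\dots)$, and $P=\partial_bI$ at fixed $\xi$. Through third
order,
\begin{gather}
P=\partial_bI_0+\partial_bS\cdot GS+P_T, \label{P}\\
P_T=\partial_bS_1\cdot GT_1GS_1+\tfrac12\,GS_1\cdot(\partial_bT_1)GS_1,
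\end{gather}
where the subscript 1 denotes the part linear in $M$.

Since $\int\partial_z\rho^{-n}dx\,dy=-2\pi b^{1-n}$ for $n=1,2,3$, the first
term of Eq.~(\ref{P}) is $P_1+P_2+P_3$, with
\begin{equation}
P_1=-4\pi M\gamma v,\quad P_2=-\frac{\pi\gamma N}{2vb},\quad
P_3=-\frac{\pi\gamma vM(4M^2+5D)}{b^2}. \label{direct}
\end{equation}

For the second term one needs the source,
\begin{equation}
S=\frac{v^2}2(\partial_x,-\partial_y,\partial_z)A
+\frac1{2\gamma^2}(\partial_x,-\partial_y,-\partial_z)C .
\end{equation}
Take Fourier transforms in $(x,y)$, with ${\bf k}=k(\cos\phi,\sin\phi)$. The
first two components of $S$ are $(ik_x,-ik_y)$ times a function of $k$, and
the third depends only on $k$. The correlation of $\partial_bS$ with $S$ is
therefore invariant under rotations of the $(x,y)$ plane, and $G$ may be
replaced by its angular mean. Since $G=1/2$ in the wedge $y>\gamma v|x|$,
whose half-angle is $\arccos v$, this mean is $(\arccos v)/2\pi$. The
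integral of the correlation is the product of the transforms at $k\to0$, to
which only the $z$-components contribute. Because $\partial_bP_1=0$, there is
no second-order contribution, and at third order
\begin{equation}
\partial_bS\cdot GS=\frac{\arccos v}{2\pi}\,P_1\,\partial_bP_2
=-\frac{\pi\gamma^2MN\arccos v}{b^2}. \label{cross}
\end{equation}

It remains to evaluate $P_T$. For $z>0$, the function $4M/\rho$ is a
superposition of modes $e^{{\bf n}\cdot{\bf X}}$ with
${\bf n}=(ik_x,ik_y,-k)$ and amplitude $8\pi M/k$. A unit mode produces the
source $\frac12v^2\tilde{\bf n}$, where the tilde reverses the $y$-component.
For $k\ne0$ the transform of $G$ is $g(\phi)/k^2$, with
\begin{equation}
g(\phi)=\frac1{\cos^2\phi-v^2+i0\sin\phi}.
\end{equation}
Take three modes with ${\bf k}_1+{\bf k}_2+{\bf k}_3=0$, and let $Y_i=ik_{iy}$.
Expanding $\frac12e^{{\bf n}_3\cdot\xi}|v{\bf e}_y+\dot\xi|^2$ shows that the
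vertex $T_1$ of mode 3, contracted with the sources of modes 1 and 2, is
$v^6/8$ times
\begin{align}
&({\bf n}_3\!\cdot\!\tilde{\bf n}_1)({\bf n}_3\!\cdot\!\tilde{\bf n}_2)
-2Y_2^2\,{\bf n}_3\!\cdot\!\tilde{\bf n}_1
-2Y_1^2\,{\bf n}_3\!\cdot\!\tilde{\bf n}_2
+2Y_1Y_2\,{\bf n}_1\!\cdot\!{\bf n}_2\nonumber\\
&\quad=({\bf n}_1\!\cdot\!{\bf n}_3)({\bf n}_2\!\cdot\!{\bf n}_3)
+2Y_1Y_2\sum_{i<j}{\bf n}_i\!\cdot\!{\bf n}_j=2p^2k_1k_2J.
\end{align}
Here $p=(k_1+k_2+k_3)/2$ and $J=1+\cos(\phi_1+\phi_2)$. I have used
${\bf n}_1\cdot{\bf n}_2=2p(p-k_3)$ and its permutations, together with
$2(p-k_1)(p-k_2)=k_1k_2+{\bf k}_1\cdot{\bf k}_2$. Since $\partial_b$
multiplies a mode by $-k$,
\begin{equation}
P_T=-\frac{8\gamma v^5M^3}{\pi}\int\frac{dk_1dk_2}{k_1k_2}\,d\phi_1d\phi_2\,
p^2e^{-2bp}J\left(\frac{k_1}{k_3}\,\bar g_1g_2+\frac12\,g_1g_2\right),
\label{PT}
\end{equation}
where $g_i=g(\phi_i)$ and the bar denotes complex conjugation.

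The long-range field requires a separate look at the modes with $k_1$ or
$k_2$ much less than $1/b$. Such a mode translates the interaction region
rigidly, and it includes the logarithmic Coulomb shift in $y$ noted in
\cite{DF}. If it is emitted by $S_1$, its effect is a derivative, with
respect to that translation, of $\partial_bS_1\cdot GS_1$, which was just
found to vanish. If it ends on $\partial_bS_1$, it is multiplied by
$\partial_bP_1=0$. These modes therefore contribute nothing. One may give
$k_1$ and $k_2$ a common lower cutoff and then let it go to zero.

Next integrate over $\phi_1$ at fixed $\delta=\phi_1-\phi_2$. The imaginary
part cancels under $\phi_i\to\phi_i+\pi$. The integrand is periodic, has only
real poles, and decays as ${\rm Im}\,\phi_1\to\pm\infty$. Its principal value
therefore vanishes except where two poles meet, and there
\[
{\rm Re}\int\frac{d\phi}{(\phi-c_1+i\epsilon_10)(\phi-c_2+i\epsilon_20)}
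=\pi^2(1-\epsilon_1\epsilon_2)\,\delta_{\rm Dirac}(c_1-c_2)
\]
for $\epsilon_i=\pm1$. The four poles of $g$ lie at
$(\cos\phi,\sin\phi)=(\pm v,\pm1/\gamma)$. They have residues $-1/\sin2\phi$
and $\epsilon=-{\rm sign}\cos\phi$.

For $g_1g_2$, the contributing pairs have opposite cosines. Four of them have
$J=0$, and the other four have $\delta=\pi$ and $J=2/\gamma^2$. For
$\bar g_1g_2$, the pairs have equal cosines. Four have $\delta=0$ and
$J=2v^2$, and four have $|\delta|=2\arccos v$ and $J=2$. Thus, for any smooth
even periodic function $K(\delta)$,
\begin{align}
\int Jg_1g_2K\,d\phi_1d\phi_2&=\frac{4\pi^2}{v^2}K(\pi),\\
\int J\bar g_1g_2K\,d\phi_1d\phi_2
&=4\pi^2\gamma^2\left[K(0)-\frac{K(2\arccos v)}{v^2}\right].
\end{align}

Now symmetrize Eq.~(\ref{PT}) in $k_1$ and $k_2$, and put $k_1/k_2=e^{2\nu}$.
At fixed $\nu$ and $\delta$, the scale integral is
$\int p\,e^{-2bp}dp=1/(4b^2)$. The ratio $(k_1+k_2)/k_3$ equals 1 at
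$\delta=0$, and it equals $\cosh\nu/\sqrt{\sinh^2\nu+v^2}$ at
$\delta=2\arccos v$. Using $\gamma^2+v^{-2}=\gamma^2/v^2$, one is left with a
convergent integral,
\begin{align}
P_T&=-\frac{8\pi M^3\gamma^3v^3}{b^2}\int_{-\infty}^\infty
\left(1-\frac{\cosh\nu}{\sqrt{\sinh^2\nu+v^2}}\right)d\nu\nonumber\\
&=-\frac{16\pi M^3\gamma^3v^3\ln v}{b^2}. \label{triple}
\end{align}
Equations (\ref{half}), (\ref{direct}), (\ref{cross}), and (\ref{triple})
give Eq.~(\ref{main}) for $a=0$.

\section{Spin dependence and limits of the displacement}

Through order $b^{-2}$, the possible spin terms are proportional to $Ma$,
$Ma^2$, $M^2a$, and $Q^2a$. The first two come from the linearized vacuum
field. They are integrals over the plane $z=b$ of second or higher
derivatives of $1/\rho$, and these vanish. In the last two only $a_x$ can
appear, by the reflection $x\to-x$.

For these terms it is simplest to use the conformal gauge, in which
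\[
{\cal L}=\tfrac12g_{\mu\nu}(\dot X^\mu\dot X^\nu-X'^\mu X'^\nu).
\]
Equation (\ref{P}) still applies, with the four components of $S$ contracted
by the Minkowski metric. With $\Phi=M/\rho$, the metric terms needed are
$\delta g_{\mu\nu}=2\Phi\,\delta_{\mu\nu}$ and
\[
g_{0i}=-\left[\frac{2M}{\rho^3}-\frac{2M^2+Q^2}{\rho^4}\right]
({\bf a}\times{\bf X})_i .
\]
The second term in the bracket contributes $\pi\gamma a_x(2M^2+Q^2)/b^2$ to
$\partial_bI_0$. The Newtonian and Lense-Thirring sources (compare
\cite{SFD}) have the $(t,x,y,z)$ components
\[
2(-v\partial_y,\ \partial_x,\ 0,\ v^2\partial_z)\Phi,\qquad
2a_xv\,(v\partial_y\partial_z,\ -\partial_x\partial_z,\ 0,\ \partial_x^2)\Phi .
\]
The Minkowski product of their transforms is
\[
4a_xvk\left[(1+2v^2)\cos^2\phi-v^2\right](2\pi M)^2e^{-2bk}.
\]
Since $\int g\,d\phi=0$, the angular integral of $g$ times the bracket is
$2\pi(1+2v^2)$. The cross terms in $\partial_bS\cdot GS$ are thus
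\[
\frac\gamma v\int_0^\infty\frac{dk}{2\pi k}\,(-2k)\,4a_xvk\,(1+2v^2)
(2\pi M)^2e^{-2bk}=-\frac{4\pi\gamma M^2a_x(1+2v^2)}{b^2}.
\]
Adding the two contributions and halving the sum gives the spin term of
Eq.~(\ref{main}), which completes its derivation. The term has the sign, and
the $b^{-2}$ dependence, estimated in \cite{SFD}.

There are three checks. First, the second-order term can be recomputed in the
conformal gauge. The direct part is then
$-\pi\gamma[(2v^2-4)M^2+(v^2+\frac12)D]/(vb)$, and the iterated part is
$-4\pi\gamma M^2(1+v^2)/(vb)$. Their sum is again $P_2$.

Second, as $v\to0$ the $1/b$ term becomes the $-\pi D/(4vb)$ of
\cite{Page,DF}. The $\arccos v$ term becomes $-\pi^2MD/(4b^2)$, which is what
Page's elliptic-integral formula for $z_f^2$ gives if one keeps the
subleading large-$b$ term that he dropped. The spin term becomes
$\frac12\int B\,dy$, with $B$ given by Eq.~(\ref{B}).

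Third, as $v\to1$ each piece of the string follows a light ray during the
encounter. The deflection of an equatorial ray with impact parameter $\beta$,
with $a>0$ for retrograde motion, is \cite{HL}
\begin{align*}
\Theta={}&\frac{4M}\beta+\frac{3\pi(5M^2-Q^2)+16Ma}{4\beta^2}\\
&+\frac{\frac{128}3M^3-16MQ^2+\pi(10M^2-Q^2)a+4Ma^2}{\beta^3}+\dots
\end{align*}
For $a=0$ and $\beta=\sqrt{x^2+b^2}$, Eq.~(\ref{half}) then requires
\begin{align*}
z_f-b&\to-\frac\gamma2\int\frac b\beta\sin\Theta\,dx\\
&=-\pi\gamma\left[2M+\frac{15M^2-3Q^2}{4b}+\frac{8M^3-4MQ^2}{b^2}\right].
\end{align*}
In Eq.~(\ref{main}), $\gamma\arccos v\to1$ and $\gamma^2\ln v\to-1/2$. The
three third-order terms give $\frac92+\frac{15}2-4=8$ for the coefficient of
$M^3$, and $-\frac52-\frac32=-4$ for that of $MQ^2$, as required. At the
order of $M^2a_x$ and $Q^2a_x$, the transverse kick of a ray is the gradient
of an eikonal. Rotational symmetry and the equatorial value fix this eikonal
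to be $\pi(10M^2-Q^2)a_xb/(2\beta^3)$. It gives the displacement
$-\pi\gamma(10M^2-Q^2)a_x/(2b^2)$, again in agreement.

Thus Eq.~(\ref{main}) adds two orders in $1/b$ to what was known at general
velocity. The difference from Eq.~(\ref{old}) is already large in the first
of them: for a fast string passing a Schwarzschild hole, the $1/b$ term is
$15\gamma$ times the one in Eq.~(\ref{old}). For slow strings, the
inverse-square-root capture law holds whenever $v^{3/2}\ll1-Q^2/M^2$. Its
spin corrections are given by Eq.~(\ref{spin}), and in the opposite limit it
is replaced by the quarter-power law (\ref{ext}).

\end{document}
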